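\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Pb}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\vep}{\varepsilon}
\newcommand{\ur}{{\underline r}}
\newcommand{\uR}{{\underline R}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\dimhu}{\overline{dim}_H}
\DeclareMathOperator{\dimlocl}{\underline{dim}_{loc}}

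\begin{document}

\title[Exact orders in random covering sets]{Exact orders of approximation in random covering sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\omega_1,\omega_2,\dots$ be independent points of $\R^d$ with an arbitrary compactly supported distribution $\mu$. We determine the Hausdorff dimension of the set of points which are covered infinitely often by the balls $B(\omega_k,(c/k)^\alpha)$, but only finitely often as soon as $c$ is decreased. With probability one, the formula holds for all $\alpha$ and $c$ at once. Its value is $1/\alpha$ when $1/\alpha$ is smaller than the upper Hausdorff dimension of $\mu$. This strengthens a theorem of J\"arvenp\"a\"a, J\"arvenp\"a\"a, Myllyoja and Stenflo, which gives the same value for the whole covering set. We also find the dimensions of all level sets of the approximation exponent, and prove a formula for arbitrary sequences of radii.
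\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Given points $\omega_k\in\R^d$ and radii $r_k$ tending to zero, the limsup set
\[
\{x\in\R^d\mid |x-\omega_k|<r_k\text{ for infinitely many }k\}
\]
collects the points which are approximated at least at the rate $(r_k)$. When the centres are random, it is called a random covering set. A finer problem is to measure the set of points which are approximated at the given rate and at no better one. For approximation by rationals, the dimension of the limsup set was found by Jarn\'{\i}k \cite{Jar} and Besicovitch \cite{Bes}. G\"uting \cite{Gut} showed that it is already attained by the points with a prescribed approximation exponent, and Bugeaud \cite{Bug} showed that even the multiplicative constant can be prescribed. Sets of exact order are harder to handle than limsup sets: their points have to enter infinitely many balls while avoiding almost all of the slightly smaller ones, and the sets are not monotone in the radii.

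For uniformly distributed centres on the circle and radii $k^{-\alpha}$ with $\alpha>1$, the random covering set has Hausdorff dimension $1/\alpha$ almost surely, see Fan and Wu \cite{FW} and the earlier work of Jaffard \cite{Jaf} on Poisson centres. Durand \cite{Dur} computed its Hausdorff measures. Much more general shapes were treated by Feng et al.\ \cite{FJJS}, and centres with a Gibbs distribution by Seuret \cite{Seu}.

Ekstr\"om and Persson \cite{EP} considered an arbitrary distribution $\mu$ and conjectured a formula for the dimension in terms of the multifractal spectrum of $\mu$. J\"arvenp\"a\"a, J\"arvenp\"a\"a, Myllyoja and Stenflo \cite{JJMS} confirmed it when $1/\alpha$ does not exceed the upper Hausdorff dimension of $\mu$, in which case the dimension is $1/\alpha$. Later, J\"arvenp\"a\"a, Myllyoja and Seuret \cite{JMS} proved that the conjectured value is always a lower bound, and that it can be exceeded. The related question of whether a given set is covered completely was studied for general measures by Anttila and Myllyoja \cite{AM}.

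The results on exact orders that we know of all require a regular distribution of the centres. Level sets of the approximation exponent appear in \cite{Jaf} for the uniform distribution, and in the work of Fan, Schmeling and Troubetzkoy \cite{FST} for orbits typical for a Gibbs measure. Bandi, Ghosh and Nandi \cite{BGN} extended Bugeaud's theorem to well-distributed systems of points in regular metric spaces.

Here we solve the problem of exact orders for every $\mu$ and every $\alpha$. Theorem~\ref{thm:main} gives the dimensions of the sets of both G\"uting's and Bugeaud's type, outside one null set which does not depend on the exponent or on the constant. In particular, in the interior of the range considered in \cite{JJMS}, the covering set contains uncountably many disjoint sets of exact order, each of the full dimension $1/\alpha$ (Corollary~\ref{cor:range}). The dimension of the covering set itself is recovered for all $\alpha$ (Corollary~\ref{cor:f}). The constant in the radii affects the answer for at most countably many exponents, and then it does so through the Riesz potential of $\mu$. Theorem~\ref{thm:general} is a formula for an arbitrary sequence of radii.

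Section~\ref{notation} contains the definitions and the statements, and Section~\ref{lemmas} some elementary lemmas. All lower bounds come from Theorem~\ref{thm:tool}, which is established in Section~\ref{prooftool}. Theorems~\ref{thm:main} and \ref{thm:general} are proved in Sections~\ref{proofmain} and \ref{proofgeneral}, respectively. The examples of Section~\ref{examples} show that the hypotheses of Corollary~\ref{cor:range} are needed.

\section{Notation and Results}\label{notation}

Throughout, $\mu$ is a Borel probability measure on $\R^d$ with compact support $\spt\mu$. Balls $B(x,r)$ are open, $B(x,0)=\emptyset$, and $\dimh\emptyset=0$. For a Borel set $A\subset\R^d$, let $\mathcal M(A)$ be the set of non-zero, finite, compactly supported Borel measures which vanish on $\R^d\setminus A$. We put
\[
\dimlocl\mu(x):=\liminf_{r\to0}\frac{\log\mu(B(x,r))}{\log r},
\]
which is infinite outside $\spt\mu$. The $\mu$-essential supremum of this function is the upper Hausdorff dimension $\dimhu\mu$. The symbols $\ur=(r_k)_{k=1}^\infty$ and $\uR=(R_k)_{k=1}^\infty$ always stand for sequences of positive numbers tending to zero.

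\begin{definition}
Equip $\Omega:=(\spt\mu)^\N$ with the measure $\Pb:=\mu^\N$. For $\omega\in\Omega$ and $\alpha>0$, let
\begin{align*}
E_\ur(\omega)&:=\limsup_{k\to\infty}B(\omega_k,r_k),\qquad
E^*_\ur(\omega):=E_\ur(\omega)\setminus\bigcup_{0<a<1}E_{a\ur}(\omega),\\
X_\ur(\omega)&:=\Bigl\{x\in\R^d\mid\liminf_{k\to\infty}\frac{|x-\omega_k|}{r_k}=1\Bigr\},\\
Y_\alpha(\omega)&:=\Bigl\{x\in\R^d\mid\limsup_{k\to\infty}\frac{-\log|x-\omega_k|}{\log k}=\alpha\Bigr\}.
\end{align*}
We call $E_\ur(\omega)$ the \emph{random covering set} and $E^*_\ur(\omega)$ the \emph{set of exact order} $\ur$. If $r_k=(c/k)^\alpha$, the subscript $\ur$ is replaced by $\alpha,c$, and $E_\alpha:=E_{\alpha,1}$. The argument $\omega$ is usually omitted.
\end{definition}

Note that $E^*_\ur=E_\ur\cap X_\ur$. We say that $\ur$ is \emph{regular of order} $\alpha\in(0,\infty)$ if
\begin{equation}\label{regular}
\lim_{k\to\infty}\frac{-\log r_k}{\log k}=\alpha\quad\text{and}\quad
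\frac{r_l}{r_k}\to1\text{ whenever }k\to\infty\text{ and }\frac lk\to1.
\end{equation}
For instance, $r_k=ck^{-\alpha}\log^\beta(k+1)$ is regular. For such sequences, $E^*_\ur\subset X_\ur\subset Y_\alpha$.

Let $f_\mu(\alpha)$ be the almost sure value of $\dimh E_\alpha$. The value conjectured in \cite{EP} is $\overline F_\mu(1/\alpha)$, where
\[
\overline F_\mu(s):=\sup_{a\ge0}\bigl(\dimh\{x\mid\dimlocl\mu(x)\le a\}-\max\{a-s,0\}\bigr).
\]
The two parts of the next theorem are the main results of \cite{JJMS} and \cite{JMS}, respectively. We quote them for comparison only.

\begin{theorem}\label{thm:known}
Let $\alpha>0$.
\begin{enumerate}
\item[(a)] If $\frac1\alpha\le\dimhu\mu$, then $f_\mu(\alpha)=\frac1\alpha$.
\item[(b)] One always has $f_\mu(\alpha)\ge\overline F_\mu(\frac1\alpha)$, and the inequality can be strict.
\end{enumerate}
\end{theorem}

Our formulas use a weighted Frostman condition.

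\begin{definition}\label{def:adm}
Let $q=(q_n)_{n=1}^\infty$ be Borel functions $\R^d\to[0,1]$, let $W\colon\R^d\times(0,\infty)\to[0,\infty)$ be Borel, and let $t>0$. A measure $\lambda\in\mathcal M(\R^d)$ is \emph{$(q,W,t)$-admissible} if, for $\lambda$-almost every $x$, there are infinitely many $n\in\N$ such that
\begin{equation}\label{adm}
\lambda(B(x,2^{-m}))\le q_n(x)\,e^{-W(x,2^{-m})}\,2^{-mt}\quad\text{for all }m\ge n.
\end{equation}
\end{definition}

In the applications, $q_n(x)$ is roughly the probability that $x$ is hit by a ball of size $2^{-n}$, and $e^{-W(x,\rho)}$ is roughly the probability that $x$ avoids all forbidden balls larger than $\rho$. For $s>0$, set
\[
p^s_n(x):=\min\{1,2^{ns}\mu(B(x,2^{-n}))\}\quad\text{and}\quad
V_s(x,\rho):=\int\frac{d\mu(y)}{\max\{|x-y|,\rho\}^s}.
\]
Thus $V_s$ is the truncated Riesz potential of $\mu$. For a Borel set $A\subset\R^d$ and $c\ge0$, define
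\[
\Delta_A(s,c):=\sup\{t>0\mid\text{some }\lambda\in\mathcal M(A)\text{ is }(p^s,cV_s,t)\text{-admissible}\},
\]
where $\sup\emptyset=0$, and
\[
D_A(s):=\Delta_{A\cap\{\dimlocl\mu\ge s\}}(s,0),\qquad
D^+_A(s):=\Delta_{A\cap\{\dimlocl\mu>s\}}(s,0).
\]
These quantities are deterministic. The subscript is dropped when $A=\R^d$. We can now state the main theorem.

\begin{theorem}\label{thm:main}
Let $A\subset\R^d$ be a Borel set. Almost surely, the following statements hold simultaneously for all $\alpha>0$.
\begin{enumerate}
\item[(a)] For every $c>0$,
\[
\dimh(A\cap E^*_{\alpha,c})=\dimh(A\cap X_{\alpha,c})=\Delta_A(\tfrac1\alpha,c).
\]
\item[(b)] $\dimh(A\cap Y_\alpha)=D_A(\frac1\alpha)$.
\item[(c)] For every regular sequence $\ur$ of order $\alpha$,
\[
D_A^+(\tfrac1\alpha)\le\dimh(A\cap E^*_\ur)\le D_A(\tfrac1\alpha).
\]
\end{enumerate}
Moreover, $D_A^+(s)=D_A(s)$ for all but countably many $s>0$.
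\end{theorem}

The following consequence contains Theorem~\ref{thm:known}(a), because $E^*_{\beta,1}\subset E_\alpha$ for $\beta\ge\alpha$ and the bound $\dimh E_\alpha\le\frac1\alpha$ is trivial.

\begin{corollary}\label{cor:range}
Almost surely, for every $\alpha>0$ with $\frac1\alpha<\dimhu\mu$ and for every regular sequence $\ur$ of order $\alpha$,
\[
\dimh E^*_\ur=\dimh Y_\alpha=\frac1\alpha.
\]
\end{corollary}

Although a covering set splits into uncountably many level sets, their dimensions determine its dimension.

\begin{corollary}\label{cor:f}
For every $\alpha>0$,
\[
f_\mu(\alpha)=\sup_{0<s<1/\alpha}D(s)=\Delta(\tfrac1\alpha,0).
\]
\end{corollary}

We turn to arbitrary radii. Let $I_n:=\{k\mid2^{-n-1}<r_k\le2^{-n}\}$ and, for $0\le a<b$, let
\begin{align*}
q_n^{a,b}(x)&:=\min\Bigl\{1,\sum_{k\in I_n}\mu\bigl(B(x,br_k)\setminus B(x,ar_k)\bigr)\Bigr\},\\
W_\ur(x,\rho)&:=\sum_{k:\,r_k>\rho}\mu(B(x,r_k)).
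\end{align*}
We interpret $W_{a\ur}$ as zero when $a=0$. Counting the indices $k$ with $r_k>\max\{|x-y|,\rho\}$ shows that
\begin{equation}\label{WV}
cV_s-1\le W_\ur\le cV_s\quad\text{if }r_k=(c/k)^{1/s}.
\end{equation}

\begin{theorem}\label{thm:general}
Let $A\subset\R^d$ be a Borel set and let $\ur$ be any positive sequence tending to zero. Almost surely, $\dimh(A\cap X_\ur)$ is the supremum of those $t>0$ for which some $\lambda\in\mathcal M(A)$ is $(q^{1-\eta,1+\eta},W_{(1-\eta)\ur},t)$-admissible for every $0<\eta<1$.
\end{theorem}

\begin{remark}
a) Corollary~\ref{cor:f} and Lemma~\ref{lem:Delta}(d) give a new proof of the inequality in Theorem~\ref{thm:known}(b). The same lemma yields its counterpart for level sets:
\[
D(s)\ge\sup_{a\ge s}\bigl(\dimh\{x\mid s\le\dimlocl\mu(x)\le a\}-(a-s)\bigr).
\]

b) Our results do not distinguish an empty set from a non-empty set of dimension zero. In Theorem~\ref{thm:general} the null set depends on $\ur$, and no formula is claimed there for the smaller set $E^*_\ur$.
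\end{remark}

To treat uncountably many sequences at once, we construct points which avoid a fixed family of large balls $B(\omega_k,R_k)$, except for some indices $k$ at which the distance to $\omega_k$ can be steered after $\omega$ is known. The following terminology makes this precise.

Fix $\uR$ and $\gamma>0$. A \emph{target of level $n$} is a sequence $\tau=(S_k)_{k=1}^\infty$ of open subsets of $(0,2^{1-n})$ such that only finitely many indices are \emph{active}, meaning that $S_k\neq\emptyset$, and $R_k\le2^{-\gamma n}$ for every active $k$. A \emph{menu of level $n$} is a non-empty finite set $T$ of targets of level $n$. We write
\[
g_\tau(x):=\sum_{k}\mu(\{y\mid|x-y|\in S_k\})\quad\text{and}\quad
g_T(x):=\min\bigl\{1,\min_{\tau\in T}g_\tau(x)\bigr\}.
\]

\begin{theorem}\label{thm:tool}
For each $n\in\N$, let $\mathcal F_n$ be a family of menus of level $n$, and assume that $\sum_{T\in\mathcal F_n}\#T$ is bounded by a polynomial in $n$. Put $q_n:=\max_{T\in\mathcal F_n}g_T$, with $q_n=0$ if $\mathcal F_n=\emptyset$. Let $A$ be a Borel set and suppose that some $\lambda\in\mathcal M(A)$ is $(q,W_\uR,t)$-admissible.

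Then almost surely, for every way of selecting one target from each menu, the points $x\in A$ with the following property form a set of Hausdorff dimension at least $t$. There are $n_1<n_2<\cdots$, $k_1<k_2<\cdots$ and selected targets $(S^l_k)_{k=1}^\infty$ of level $n_l$ such that
\begin{equation}\label{steer}
\begin{aligned}
&|x-\omega_{k_l}|\in S^l_{k_l}&&\text{for all }l\in\N,\\
&|x-\omega_k|\ge R_k&&\text{for all large }k\notin\{k_1,k_2,\dots\}.
\end{aligned}
\end{equation}
\end{theorem}

\section{Preliminary lemmas}\label{lemmas}

Two observations will be used without comment. A non-zero restriction of an admissible measure is admissible. Further, an extra factor on the right hand side of \eqref{adm} which depends only on $x$ can be removed at the cost of an arbitrarily small decrease of $t$.

\begin{lemma}\label{lem:doubling}
Let $\lambda,\nu\in\mathcal M(\R^d)$, $b\ge1$ and $\vep>0$. For $\lambda$-almost every $x$,
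\[
\nu(B(x,b2^{-m}))\le2^{\vep m}\lambda(B(x,2^{-m}))\quad\text{for all large }m.
\]
\end{lemma}

\begin{proof}
A ball of radius $b\rho$ can be cut into $C=C(b,d)$ Borel sets of diameter less than $\rho$. The $\lambda$-integral of $\lambda(B(x,\rho))^{-1}$ over each of them is at most $1$. Hence, by Fubini's theorem,
\[
\int\frac{\nu(B(x,b\rho))}{\lambda(B(x,\rho))}\,d\lambda(x)
=\int\!\!\int_{B(y,b\rho)}\frac{d\lambda(x)}{\lambda(B(x,\rho))}\,d\nu(y)\le C\nu(\R^d).
\]
Take $\rho=2^{-m}$ and apply Markov's inequality and the Borel--Cantelli lemma.
\end{proof}

\begin{lemma}\label{lem:apriori}
If $\lambda$ is $(q,W,t)$-admissible, then $\lambda$-almost every $x$ satisfies $\dimlocl\mu(x)\ge t$ and, for all large $m$,
\[
2^{-m(d+t)}\le\lambda(B(x,2^{-m}))\le2^{-mt}\quad\text{and}\quad e^{W(x,2^{-m})}\le2^{md}.
\]
In particular, $\lambda$ has no atoms.
\end{lemma}

\begin{proof}
The upper bound for $\lambda(B(x,2^{-m}))$ is immediate from \eqref{adm}. Together with Lemma~\ref{lem:doubling} for $\nu=\mu$, it gives $\dimlocl\mu(x)\ge t$. The lower bound follows from Lemma~\ref{lem:doubling} with $\nu$ equal to the Lebesgue measure on a bounded neighbourhood of $\spt\lambda$. Inserting it into \eqref{adm} gives the last inequality.
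\end{proof}

\begin{lemma}\label{lem:Delta}
Let $A\subset\R^d$ be a Borel set.
\begin{enumerate}
\item[(a)] The function $s\mapsto\Delta_A(s,0)$ is non-decreasing and $1$-Lipschitz.
\item[(b)] The function $c\mapsto\Delta_A(s,c)$ is non-increasing and continuous on $(0,\infty)$.
\item[(c)] $D_A^+(s)\le\Delta_A(s,c)\le D_A(s)$ for all $s,c>0$.
\item[(d)] For all $s>0$ and $a\ge0$,
\[
\Delta_A(s,0)\ge\dimh\{x\in A\mid\dimlocl\mu(x)\le a\}-\max\{a-s,0\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $s'<s$ and $m\ge n$, then $p_n^{s'}\le p_n^s\le2^{m(s-s')}p_n^{s'}$.

(b) Monotonicity is clear. Let $0<c<c'$ and let $\lambda$ be $(p^s,cV_s,t)$-admissible. By Lemma~\ref{lem:apriori}, $e^{(c'-c)V_s(x,2^{-m})}\le2^{md(c'/c-1)}$ for $\lambda$-almost every $x$ and all large $m$. Thus $\Delta_A(s,c')\ge\Delta_A(s,c)-d(c'/c-1)$.

(c) The first inequality holds because
\begin{equation}\label{Vbounded}
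\sup_{\rho>0}V_s(x,\rho)\le\int|x-y|^{-s}\,d\mu(y)<\infty\quad\text{if }\dimlocl\mu(x)>s.
\end{equation}
For the second one, let $\lambda$ be $(p^s,cV_s,t)$-admissible. By Lemma~\ref{lem:apriori}, we have $2^{ms}\mu(B(x,2^{-m}))\le V_s(x,2^{-m})=O(m)$, and so $\dimlocl\mu(x)\ge s$, for $\lambda$-almost every $x$. Also, $\lambda$ is $(p^s,0,t)$-admissible.

(d) Let $\max\{a-s,0\}<v<t$, where $t$ is smaller than the dimension of the set in question. By Frostman's lemma \cite[Theorem 8.8]{Mat}, this set carries a non-zero compactly supported measure $\lambda$ with $\lambda(B(x,\rho))\le\rho^t$. At each of its points, $p_n^s(x)\ge2^{-nv}$ for infinitely many $n$. Hence $\lambda$ is $(p^s,0,t-v)$-admissible.
\end{proof}

The last lemma is well known, compare \cite{EP,AM}.

\begin{lemma}\label{lem:covered}
Almost surely, $Y_\alpha\subset\{x\in\spt\mu\mid\dimlocl\mu(x)\ge\frac1\alpha\}$ for all $\alpha>0$.
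\end{lemma}

\begin{proof}
Clearly $Y_\alpha\subset\spt\mu$. Let $0<a<b$ be rational, and call a dyadic cube of side $2^{-n}$ heavy if its $\mu$-measure is at least $2^{-na}$. The probability that some heavy cube of side $2^{-n}$ contains no $\omega_k$ with $2^{nb}<k\le2^{nb+1}$ is at most $2^{na}\exp(-2^{-na}(2^{nb}-1))$. This is summable, so almost surely it happens only for finitely many $n$. If $\dimlocl\mu(x)<a$, then $B(x,2^{-n})$ meets a heavy cube of side $2^{-n}$ for infinitely many $n$. Therefore $|x-\omega_k|\le Ck^{-1/b}$ for infinitely many $k$, and $x\notin Y_\alpha$ whenever $b<\frac1\alpha$.
\end{proof}

\section{Proof of Theorem \ref{thm:tool}}\label{prooftool}

We use two classical devices. One is the multiplicative martingale on the uncovered set, which goes back to Billard and Kahane, see \cite[Chapter 11]{Kah}. The other is to bound a dimension from below by hitting an independent fractal percolation, see Hawkes \cite{Haw} and, for limsup sets, Khoshnevisan, Peres and Xiao \cite{KPX}. The additional ingredient is Step 3, where one ball is released from the martingale and is required to meet a target instead.

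\begin{proof}[Proof of Theorem \ref{thm:tool}]
Write $W:=W_\uR$, fix $0<\vep<t/4$ and put $u:=t-4\vep$. It is enough to obtain the lower bound $u$ for the dimension.

\emph{Step 1: an energy estimate.} For $x\ne z$, let
\[
h(x,z):=|x-z|^{-u}\exp\bigl((1+\tfrac\vep d)\,W(x,\tfrac12|x-z|)\bigr).
\]
Consider a $\lambda$-typical point $x$ and a large $n$ for which \eqref{adm} holds. Then $q_n(x)>0$. If $\rho=2^{-m}$ with $m\ge n$, Lemmas~\ref{lem:doubling} and \ref{lem:apriori} give
\begin{equation}\label{shell}
\int_{2\rho\le|x-z|<4\rho}h(x,z)\,d\lambda(z)
\le\rho^{-u-2\vep}e^{W(x,\rho)}\lambda(B(x,\rho))\le\rho^{2\vep}q_n(x).
\end{equation}
For $T\in\mathcal F_n$, define
\[
F_T:=\Bigl\{x\mid g_T(x)>0\text{ and }\int_{B(x,2^{2-n})}h(x,z)\,d\lambda(z)\le2^{-\vep n}g_T(x)\Bigr\}.
\]
Summing \eqref{shell} over $m\ge n$, we see that $\lambda$-almost every point belongs to $F_T$ for menus $T$ of arbitrarily high level. It also follows from \eqref{shell} that $\int h(x,z)|x-z|^{-\vep}\,d\lambda(z)$ is finite almost everywhere.

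By Lemma~\ref{lem:apriori}, there are $\rho_0>0$ and a compact set $K\subset A$ with $\lambda(K)>0$, on which the last integral is bounded and $\mu(B(x,\rho))\le\rho^{t/2}$ for all $\rho\le\rho_0$. From now on, $\lambda$ is replaced by its restriction to $K$, which can only enlarge the sets $F_T$. We then have
\begin{equation}\label{smallenergy}
\iint_{|x-z|\le\delta}h(x,z)\,d\lambda(z)\,d\lambda(x)\le C\delta^\vep\quad\text{for all }\delta>0.
\end{equation}
In this proof, $C$ denotes constants which do not depend on $\delta$, nor on the parameters $N$, $J$, $m$, $n$, $T$ and $\tau$ below.

\emph{Step 2: random measures.} Write $\pi_k(x):=\mu(B(x,R_k))$. Let $N$ be so large that, for all $k>N$ and $x\in K$,
\[
\pi_k(x)\le R_k^{t/2}\le\tfrac14\quad\text{and}\quad(1-\pi_k(x))^{-1}\le e^{(1+\vep/d)\pi_k(x)}.
\]
For $k>N$ and $x,z\in K$, let
\[
\xi_k(x):=\frac{\one\{|x-\omega_k|\ge R_k\}}{1-\pi_k(x)}\quad\text{and}\quad
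\kappa_k=\kappa_k(x,z):=\E\bigl(\xi_k(x)\xi_k(z)\bigr).
\]
Then $\E\xi_k(x)=1$ and
\begin{equation}\label{kappa}
1-\pi_k(x)-\pi_k(z)\le\kappa_k\le(1-\pi_k(x))^{-1}.
\end{equation}
If $R_k\le\frac12|x-z|$, the balls $B(x,R_k)$ and $B(z,R_k)$ are disjoint, and hence $\kappa_k\le1$.

We enlarge the probability space by a fractal percolation independent of $\omega$. Let $\Gamma_N:=\R^d$, and obtain $\Gamma_{m+1}$ by keeping each half-open dyadic cube of side $2^{-m-1}$ in $\Gamma_m$ independently with probability $2^{-u}$. Put $\Gamma:=\bigcap_{m\ge N}\overline{\Gamma_m}$. A set of diameter at most $2^{-m}$ meets $\Gamma$ with probability at most $3^d2^{-u(m-N)}$. Consequently,
\begin{equation}\label{polar}
\text{any fixed set $S$ with $\dimh S<u$ is almost surely disjoint from $\Gamma$.}
\end{equation}

Let $J_0:=\{1,\dots,N\}$. For a finite set $J$ with $J_0\subset J\subset\N$, define
\[
M^J_m(x):=2^{u(m-N)}\one\{x\in\Gamma_m\}\prod_{k\le m,\ k\notin J}\xi_k(x),\qquad m\ge N,\ x\in K.
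\]
This is a martingale in $m$ with mean one. Let $H^J_m(x,z):=\E(M^J_m(x)M^J_m(z))$. The percolation contributes to $H^J_m$ the factor $2^{uj}$, where $j$ is the number of generations in $\{N+1,\dots,m\}$ at which $x$ and $z$ lie in the same dyadic cube. The estimates for $\kappa_k$ therefore give
\begin{equation}\label{Hbound}
H^J_m(x,z)\le Ch(x,z),\qquad\text{and}\qquad H^J_m(x,z)\le1\ \text{ if }|x-z|>\delta_N,
\end{equation}
where $\delta_N:=\sqrt d\,2^{-N}+2\sup_{k>N}R_k$.

By \eqref{smallenergy} and \eqref{Hbound}, the martingale $\int fM^J_m\,d\lambda$ is bounded in $L^2$ for every $f\in C(K)$. Thus $M^J_m\,d\lambda$ converges weakly, almost surely, to a random measure $\nu^J$ with $\E\nu^J=\lambda$ and
\begin{equation}\label{support}
\spt\nu^J\subset(K\cap\Gamma)\setminus\bigcup_{k\notin J}B(\omega_k,R_k).
\end{equation}
For every $f\in L^1(\lambda)$, we have
\begin{equation}\label{L1}
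\int fM^J_m\,d\lambda\to\int f\,d\nu^J\quad\text{almost surely and in }L^1.
\end{equation}
Indeed, both sides have $L^1$-norm at most $\|f\|_{L^1(\lambda)}$, so the $L^1$-convergence extends from $C(K)$ by density, and a martingale converging in $L^1$ converges almost surely. Finally, the Cauchy--Schwarz inequality, \eqref{smallenergy} and \eqref{Hbound} yield
\begin{equation}\label{nonzero}
\Pb(\nu^{J_0}\ne0)\ge\frac{\lambda(K)^2}{\lambda(K)^2+C\delta_N^\vep}\xrightarrow[N\to\infty]{}1.
\end{equation}

\emph{Step 3: releasing one ball.} Call a ball rational if its centre and radius are rational. We show that the following holds almost surely.
\begin{itemize}
\item[($*$)] If $J\supset J_0$ is finite and $U$ is a rational ball with $\nu^J(U)>0$, then there are menus $T$ of arbitrarily high level such that every target $(S_k)\in T$ has an active index $k$ with
\[
\nu^{J\cup\{k\}}\bigl(\{x\in U\mid|x-\omega_k|\in S_k\}\bigr)>0.
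\]
\end{itemize}
There are only countably many pairs $(J,U)$, so we may fix one. Let $n$ be so large that $R_k>2^{-\gamma n}$ for all $k\in J$. Then no index of $J$ is active in a target of level $n$. Let $\tau=(S_k)\in T\in\mathcal F_n$ and $F:=K\cap U\cap F_T$. Put $\chi_k(x):=\one\{|x-\omega_k|\in S_k\}$, so that $\sum_k\E\chi_k(x)=g_\tau(x)$. Here and below, the sums run over the active indices. We compare $\nu^J(F)$ with
\[
Z_{T,\tau}:=\sum_k\int_F\frac{\chi_k(x)}{g_\tau(x)}\,d\nu^{J\cup\{k\}}(x).
\]

Let $m$ exceed all active indices. For $x,z\in F$, abbreviate $M:=M^J_m$, $H:=H^J_m(x,z)$ and
\[
\widetilde M(x):=\frac1{g_\tau(x)}\sum_k\chi_k(x)M_m^{J\cup\{k\}}(x).
\]
For active $k$, we have $\pi_k\le\theta_n:=2^{-\gamma nt/2}$ on $K$. By independence and \eqref{kappa},
\begin{align*}
\E\bigl(\widetilde M(x)\widetilde M(z)\bigr)
&=\frac{H}{g_\tau(x)g_\tau(z)}\biggl(\sum_k\frac{\E(\chi_k(x)\chi_k(z))}{\kappa_k}\\
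&\hspace{32mm}+\sum_{k\ne l}\frac{\E(\chi_k(x)\xi_k(z))\,\E(\chi_l(z)\xi_l(x))}{\kappa_k\kappa_l}\biggr)\\
&\le H\Bigl(\frac{2\cdot\one\{|x-z|<2^{2-n}\}}{g_\tau(x)}+1+C\theta_n\Bigr).
\end{align*}
If $|x-z|>\ell_n:=2^{1-n}+2^{-\gamma n}$, then $\chi_k(x)=1$ implies $\xi_k(z)\ge1$. For such pairs,
\[
\E\bigl(\widetilde M(x)M(z)\bigr)=\frac H{g_\tau(x)}\sum_k\frac{\E(\chi_k(x)\xi_k(z))}{\kappa_k}\ge(1-\theta_n)H,
\]
and for the remaining pairs the left hand side is non-negative. The same holds with $x$ and $z$ interchanged. Combining these estimates with \eqref{Hbound}, we get
\begin{multline*}
\E\bigl((\widetilde M(x)-M(x))(\widetilde M(z)-M(z))\bigr)\\
\le Ch(x,z)\Bigl(\frac{\one\{|x-z|<2^{2-n}\}}{g_\tau(x)}+\theta_n+\one\{|x-z|\le\ell_n\}\Bigr).
\end{multline*}
By the definition of $F_T$ and by \eqref{smallenergy}, the integral of the right hand side over $F\times F$ is at most $C(2^{-\vep n}+\theta_n+\ell_n^\vep)\le C2^{-3\beta n}$ for some $\beta=\beta(\vep,\gamma,t)>0$.

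The martingale $M_m^{J\cup\{k\}}$ is independent of $\omega_k$. Applying \eqref{L1} conditionally on $\omega_k$ for each active $k$, we see that $\int_F(\widetilde M-M)\,d\lambda\to Z_{T,\tau}-\nu^J(F)$ almost surely as $m\to\infty$. By Fatou's lemma,
\[
\E\bigl(Z_{T,\tau}-\nu^J(U\cap F_T)\bigr)^2\le C2^{-3\beta n}.
\]
The number of pairs $(T,\tau)$ of level $n$ is polynomial in $n$. By Chebyshev's inequality and the Borel--Cantelli lemma, almost surely,
\begin{equation}\label{close}
|Z_{T,\tau}-\nu^J(U\cap F_T)|\le2^{-\beta n}\quad\text{for all large $n$ and all }\tau\in T\in\mathcal F_n.
\end{equation}
On the other hand, since $\E\nu^J=\lambda$, almost surely $\nu^J$-almost every point belongs to infinitely many of the sets $F_T$. If $\nu^J(U)>0$, it follows that $\sum_n\sum_{T\in\mathcal F_n}\nu^J(U\cap F_T)=\infty$. Hence, for infinitely many $n$, some $T\in\mathcal F_n$ satisfies $\nu^J(U\cap F_T)>2^{-\beta n}$. When such an $n$ is large, \eqref{close} gives $Z_{T,\tau}>0$ for every $\tau\in T$. This proves ($*$).

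\emph{Step 4: construction of a point.} Consider an outcome for which ($*$) and \eqref{support} hold and $\nu^{J_0}\ne0$. Let any selection of targets be given, and choose a rational ball $U_0$ with $\nu^{J_0}(U_0)>0$.

Suppose that $\nu^{J_{l-1}}(U_{l-1})>0$. Apply ($*$) to the selected target $(S^l_k)$ of a menu whose level $n_l$ exceeds the previous levels and is so large that all active indices exceed $\max J_{l-1}$. We obtain an index $k_l$ such that, for $J_l:=J_{l-1}\cup\{k_l\}$, the open set
\[
\{x\in U_{l-1}\mid|x-\omega_{k_l}|\in S^l_{k_l}\}
\]
has positive $\nu^{J_l}$-measure. Let $U_l$ be a rational ball with $\nu^{J_l}(U_l)>0$ whose closure is contained in this open set, and pick $x_l\in U_l\cap\spt\nu^{J_l}$.

The sequence $(x_l)$ has an accumulation point $x$ in the compact set $K\cap\Gamma$. It belongs to every $\overline{U_l}$, which gives the first line of \eqref{steer}. If $k\notin\bigcup_lJ_l$, then by \eqref{support} no $x_l$ lies in the open ball $B(\omega_k,R_k)$, and neither does $x$. This gives the second line.

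We have shown that, on an event of probability $\Pb(\nu^{J_0}\ne0)$, the set $\Gamma$ meets the set described in the theorem for every selection. By Fubini's theorem, those $\omega$ for which this event has positive conditional probability form a set of measure at least $\Pb(\nu^{J_0}\ne0)$. For such an $\omega$ and for any selection, the set described in the theorem has dimension at least $u$ by \eqref{polar}. This conclusion does not involve $N$, so \eqref{nonzero} finishes the proof.
\end{proof}

For regular sequences, the theorem takes the following form.

\begin{corollary}\label{cor:tool}
Let $s>0$ and assume that $R_k=O(k^{-\beta})$ for some $\beta>0$. Let $A$ be a Borel set and suppose that some $\lambda\in\mathcal M(A)$ is $(p^s,W_\uR,t)$-admissible. Then, almost surely, $\dimh(A\cap E^*_\ur)\ge t$ for every regular sequence $\ur$ of order at most $\frac1s$ which satisfies $r_k\le R_k$ for all large $k$.
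\end{corollary}

\begin{proof}
Fix $0<\vep<\frac12\min\{s,t\}$. For large $n$, define
\begin{align*}
P_{n,i}&:=\bigl(\tfrac{i-1}n2^{-n-1},\tfrac{i+1}n2^{-n-1}\bigr),\qquad n\le i<2n,\\
L_{n,j}&:=\{k\in\N\mid(1+\tfrac1n)^j\le k<(1+\tfrac1n)^{j+1}\},
\end{align*}
where $j$ runs through the integers with $2^{n(s-\vep)}\le(1+\frac1n)^j\le2^{n^2}$. There are at most $n^3$ such $j$, and $\#L_{n,j}\ge\frac1n2^{n(s-\vep)}-1$. Let $\tau_{n,i,j}$ be given by $S_k=P_{n,i}$ for $k\in L_{n,j}$ and $S_k=\emptyset$ otherwise. This is a target of level $n$ with $\gamma=\beta s/3$. For each $i$, let $T_{n,i}$ be the menu consisting of all $\tau_{n,i,j}$, and let $\mathcal F_n$ consist of these $n$ menus.

We check admissibility. Let $x$ be $\lambda$-typical, so that $\mu(\{x\})=0$ by Lemma~\ref{lem:apriori}, and let $n_0$ be a large integer for which \eqref{adm} holds with $p^s_{n_0}$. By summing a geometric series, we find $n\ge n_0$ such that
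\begin{align*}
\mu\bigl(B(x,2^{-n})\setminus B(x,2^{-n-1})\bigr)&\ge(1-2^{-s})2^{-(n-n_0)s}\mu(B(x,2^{-n_0}))\\
&\ge(1-2^{-s})2^{-ns}p^s_{n_0}(x).
\end{align*}
The $n$ intervals $P_{n,i}$ cover $[2^{-n-1},2^{-n})$, so one of them accounts for at least the fraction $\frac1n$ of this mass. For this $i$, we have $g_{T_{n,i}}(x)\ge2^{-2\vep n}p^s_{n_0}(x)$. Hence $\lambda$ is $(q,W_\uR,t-2\vep)$-admissible for the functions $q_n$ of Theorem~\ref{thm:tool}.

Fix $\omega$ for which the conclusion of that theorem holds, and let $\ur$ be a sequence as in the statement, of order $\alpha\le\frac1s$. Let $0<\eta<1$. Given $n$ and $i$, let $\delta$ be the right endpoint of $P_{n,i}$ and let $k^*$ be the largest index with $(1-\frac\eta2)r_{k^*}\ge\delta$. By \eqref{regular}, as $n\to\infty$, we have uniformly in $i$
\[
\frac\delta{r_{k^*}}\to1-\frac\eta2\quad\text{and}\quad\frac{\log_2k^*}n\to\frac1\alpha\ge s.
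\]
So, for large $n$, the index $k^*$ belongs to one of the sets $L_{n,j}$. On this set $r_k/r_{k^*}\to1$ uniformly, and the ratio of the endpoints of $P_{n,i}$ also tends to $1$. Therefore, for all large $n$ and all $i$, there is $j$ such that
\begin{equation}\label{fit}
P_{n,i}\subset\bigl((1-\eta)r_k,r_k\bigr)\quad\text{for all }k\in L_{n,j}.
\end{equation}
As $\eta$ was arbitrary, we can select one target from each menu in such a way that \eqref{fit} holds for all large $n$ with $\eta=\eta_n$, where $\eta_n\to0$. For this selection, every point satisfying \eqref{steer} lies in $E^*_\ur$, because $r_k\le R_k$ for large $k$. Thus $\dimh(A\cap E^*_\ur)\ge t-2\vep$. Let $\vep\to0$ along a sequence.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{proofmain}

The upper bounds rest on the fact that an average of Frostman measures on the random set is admissible. We prove this for arbitrary radii.

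\begin{lemma}\label{lem:average}
Let $A$ be a Borel set, $0\le a_0\le b_0<\infty$, $t>0$ and
\[
X(\omega):=\Bigl\{x\in A\mid a_0\le\liminf_{k\to\infty}\frac{|x-\omega_k|}{r_k}\le b_0\Bigr\}.
\]
Either $\dimh X(\omega)\le t$ almost surely, or there is $\lambda\in\mathcal M(A)$ which is $(q^{a,b},W_{a\ur},t)$-admissible for all $b>b_0$ and all $a\in[0,a_0)\cup\{0\}$.
\end{lemma}

\begin{proof}
Assume that the first alternative fails. Note that $X(\omega)\subset\spt\mu$. For $t_1>t$ and $C_0>0$, consider the pairs $(\omega,\nu)$, where $\nu$ is a probability measure on $\spt\mu$ such that $\nu(X(\omega))=1$ and $\nu(B(x,\rho))\le C_0\rho^{t_1}$ for all $x$ and $\rho$. They form a Borel set, see \cite[Theorem 17.25]{Kec}. Its projection $\Omega'\subset\Omega$ is analytic and, by Frostman's lemma, we may choose $t_1$ and $C_0$ so that $\Pb(\Omega')>0$. By the Jankov--von Neumann theorem \cite[Theorem 18.1]{Kec}, a Borel subset of a product of Polish spaces has a universally measurable section over its projection. Let $\omega\mapsto\nu_\omega$ be such a section, and put $\nu_\omega:=0$ outside $\Omega'$. Define a measure on $\Omega\times\R^d$ by
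\[
d\mathbf Q(\omega,x):=d\nu_\omega(x)\,d\Pb(\omega),
\]
and let $\lambda\in\mathcal M(A)$ be its second marginal.

Fix $a$ and $b$, and let $t<t_2<t_1$. Choose $0<\eta<1$ such that $b_0<b-2\eta$ and, if $a>0$, such that $a':=a+(a+2)\eta<a_0$. If $a=0$, put $a':=0$. Let $\mathcal Q_m$ be a grid of half-open cubes of diameter $\eta2^{-m}$. For $Q\in\mathcal Q_m$, let $Q^*$ be the open $2^{-m}$-neighbourhood of $Q$. The sums $\sum_{Q\in\mathcal Q_m}\lambda(Q^*)$ are bounded in $m$.

For $N\in\N$, $1\le n\le m$ and $Q\in\mathcal Q_m$, let $G^N_{Q,n}$ be the event that
\begin{enumerate}
\item[(i)] $\dist(\omega_k,Q)\ge ar_k$ for all $k>N$ with $ar_k>2^{-m}$, and
\item[(ii)] $Q\subset B(\omega_k,br_k)\setminus B(\omega_k,ar_k)$ for some $k\in I_n$.
\end{enumerate}
Let $x\in Q$. By independence, (i) has probability at most $\exp(N-W_{a\ur}(x,2^{-m}))$. Omitting one index from (i) increases this bound at most by the factor $e$. A union bound over the index in (ii) thus gives
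\begin{equation}\label{Gbound}
\Pb(G^N_{Q,n})\le e^{N+1}q_n^{a,b}(x)\,e^{-W_{a\ur}(x,2^{-m})}\quad\text{for all }x\in Q.
\end{equation}

Call $(Q,n)$ $N$-exceptional if $2^{-mt_2}\Pb(G^N_{Q,n})\le\lambda(Q^*)$. For such a pair,
\[
\mathbf Q(G^N_{Q,n}\times Q)\le C_02^{-mt_1}\Pb(G^N_{Q,n})\le C_02^{-m(t_1-t_2)}\lambda(Q^*).
\]
The right hand side is summable over all $m$, $n\le m$ and $Q\in\mathcal Q_m$. By the Borel--Cantelli lemma, $\mathbf Q$-almost every $(\omega,x)$ belongs, for each $N$, to the sets $G^N_{Q,n}\times Q$ of only finitely many $N$-exceptional pairs.

Take such a point $(\omega,x)$ with $x\in X(\omega)$. There is $N$ such that $|x-\omega_k|\ge a'r_k$ for all $k>N$. Moreover, for infinitely many $n$, some $k\in I_n$ with $k>N$ satisfies $|x-\omega_k|<(b-2\eta)r_k$. Consider such an $n$, any $m\ge n$ and the cube $Q\in\mathcal Q_m$ containing $x$. The diameter of $Q$ is less than $\eta ar_k$ for the indices in (i), and less than $2\eta r_k$ for $k\in I_n$. Hence $\omega\in G^N_{Q,n}$. If $n$ is large enough, none of these pairs $(Q,n)$ is $N$-exceptional, and \eqref{Gbound} gives
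\[
\lambda(B(x,2^{-m}))\le\lambda(Q^*)<2^{-mt_2}\Pb(G^N_{Q,n})
\le q_n^{a,b}(x)\,e^{-W_{a\ur}(x,2^{-m})}\,2^{-mt}
\]
for all $m\ge n$. The property just obtained is a Borel condition on $x$ alone, so it holds $\lambda$-almost everywhere.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $A$ be a Borel set, $s>0$ and $c\ge0$. Almost surely,
\[
\dimh\bigl\{x\in A\mid c\le\liminf_{k\to\infty}k|x-\omega_k|^s<\infty\bigr\}\le\Delta_A(s,c).
\]
\end{lemma}

\begin{proof}
If $c>0$, let $r_k:=(c/k)^{1/s}$, $a_0:=1$ and $0<a<1$. If $c=0$, let $r_k:=k^{-1/s}$ and $a_0=a=0$. The set in question is the union over $b_0\in\N$ of the sets $X(\omega)$ of Lemma~\ref{lem:average}. So it suffices to show that the second alternative of that lemma implies $t\le\Delta_A(s,c)$.

Let $\lambda$ be as in that alternative, and take $b=2^j>b_0$. Then $q_n^{a,b}\le Cp^s_{n-j}$ for $n>j$, and $W_{a\ur}\ge ca^sV_s-1$ by \eqref{WV}. Let $\vep>0$. By Lemma~\ref{lem:doubling} and the monotonicity of $V_s(x,\cdot)$, for $\lambda$-almost every $x$ there are infinitely many $n$ such that, for all $m\ge n-j$,
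\[
\lambda(B(x,2^{-m}))\le2^{\vep(m+j)}\lambda(B(x,2^{-m-j}))
\le C'p^s_{n-j}(x)\,e^{-ca^sV_s(x,2^{-m})}\,2^{-m(t-\vep)}.
\]
Thus $t\le\Delta_A(s,ca^s)$. If $c>0$, let $a\to1$ and use Lemma~\ref{lem:Delta}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $a,s>0$, let
\[
A_a:=\{x\in A\mid\dimlocl\mu(x)\ge a\}\quad\text{and}\quad\Phi(a,s):=\Delta_{A_a}(s,0).
\]
The function $\Phi$ is non-increasing in $a$ and $1$-Lipschitz in $s$. We have $D_A(s)=\Phi(s,s)$ and, by restricting admissible measures, $D_A^+(s)=\sup_{a>s}\Phi(a,s)$. Let $\mathcal N$ be the set of points at which $\Phi(\cdot,v)$ is discontinuous for some rational $v>0$. This set is countable. By the Lipschitz property, $\Phi$ is continuous at $(s,s)$ if $s\notin\mathcal N$. In particular, $D_A^+(s)=D_A(s)$ for $s\notin\mathcal N$, which is the last claim of the theorem. In the rest of the proof $s=\frac1\alpha$, and only countably many null sets are discarded.

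\emph{The upper bounds in (b) and (c).} By Lemma~\ref{lem:upper} with $c=0$, almost surely $\dimh(A_a\cap E_{1/v})\le\Phi(a,v)$ for all positive $a\in\Q\cup\mathcal N$ and $v\in\Q$. By Lemma~\ref{lem:covered}, $A\cap Y_\alpha\subset A_a\cap E_{1/v}$ whenever $a\le s<v$. Take $a=s$ if $s\in\mathcal N$, and let $a\uparrow s$ otherwise. Letting also $v\downarrow s$, we get $\dimh(A\cap Y_\alpha)\le D_A(s)$ for all $\alpha$. The upper bound in (c) follows since $E^*_\ur\subset Y_\alpha$.

\emph{The lower bound in (c).} Let $0<v<u<a$ be rational and let $R_k:=k^{-1/u}$. By \eqref{WV} and \eqref{Vbounded}, the function $W_\uR(x,\cdot)$ is bounded for every $x\in A_a$. Hence, for every $0<t<\Phi(a,v)$, some $\lambda\in\mathcal M(A_a)$ is $(p^v,W_\uR,t)$-admissible. By Corollary~\ref{cor:tool}, almost surely
\[
\dimh(A\cap E^*_\ur)\ge\Phi(a,v)
\]
for all regular sequences $\ur$ whose order $\alpha$ satisfies $v\le s<u$. Given $\ur$, let $v\uparrow s$ and $a\downarrow s$, keeping $s<u<a$. This proves (c).

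If $s\notin\mathcal N$, both (a) and (b) now follow from the inclusions $E^*_{\alpha,c}\subset X_{\alpha,c}\subset Y_\alpha$ and Lemma~\ref{lem:Delta}(c). Since $\mathcal N$ is countable, it remains to consider one fixed $s$.

\emph{Part (a) for fixed $s$.} Let $b>0$ be rational. By Lemma~\ref{lem:upper}, almost surely $\dimh(A\cap X_{\alpha,c})\le\Delta_A(s,b)$ for all $c\ge b$. By \eqref{WV} and Corollary~\ref{cor:tool} with $R_k=(b/k)^\alpha$, almost surely $\dimh(A\cap E^*_{\alpha,c})\ge\Delta_A(s,b)$ for all $0<c\le b$. Lemma~\ref{lem:Delta}(b) gives (a) for all $c>0$.

\emph{The lower bound in (b) for fixed $s$.} Let $\lambda\in\mathcal M(A_s)$ be $(p^s,0,t)$-admissible. By Egorov's theorem, there is a Borel set $F\subset A_s$ with $\lambda(F)>0$ such that $\psi(\rho):=\sup_{x\in F}\mu(B(x,\rho))$ is $O(\rho^{s-\vep})$ as $\rho\to0$, for every $\vep>0$. By dominated convergence, we may choose for each $j\in\N$ a number $0<c_j\le\frac1j$ with
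\[
\sum_{k=1}^\infty\psi(c_jk^{-\alpha-1/j})\le2^{-j}.
\]
Put $r_k:=\max_jc_jk^{-\alpha-1/j}$. Then $c_jk^{-\alpha-1/j}\le r_k\le k^{-\alpha}$ for all $j$, the sequence $r_k$ is non-increasing, and $k^{\alpha+1}r_k$ is non-decreasing. So $\ur$ is regular of order $\alpha$. Moreover, $W_\ur(x,\rho)\le\sum_k\psi(r_k)\le1$ for $x\in F$. Thus the restriction of $\lambda$ to $F$ is $(p^s,W_\ur,t')$-admissible for all $0<t'<t$. By Corollary~\ref{cor:tool} with $\uR=\ur$, almost surely
\[
\dimh(A\cap Y_\alpha)\ge\dimh(A\cap E^*_\ur)\ge t.
\]
Letting $t\uparrow D_A(s)$ along a sequence completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:range}]
Let $s=\frac1\alpha<a:=\dimhu\mu$ and $0<\vep<a-s$. The set $\{x\mid a-\vep<\dimlocl\mu(x)\le a\}$ has positive $\mu$-measure, so its dimension is at least $a-\vep$ by the mass distribution principle. Lemma~\ref{lem:Delta}(d) gives $D^+(s)\ge s-\vep$, and the lower bound follows from Theorem~\ref{thm:main}(c). For the upper bound, note that $E^*_\ur\subset Y_\alpha\subset E_\beta$ and $\dimh E_\beta\le\frac1\beta$ for all $0<\beta<\alpha$.
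\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:f}]
Put $\sigma:=\frac1\alpha$. Since $Y_{1/s}\subset E_\alpha$ for $s<\sigma$, Theorem~\ref{thm:main}(b) and Lemma~\ref{lem:upper} give
\[
\sup_{0<s<\sigma}D(s)\le f_\mu(\alpha)\le\Delta(\sigma,0).
\]
Let $\lambda$ be $(p^\sigma,0,t)$-admissible. If $\dimlocl\mu\ge\sigma$ on a set of positive $\lambda$-measure, then $D(s)\ge t-(\sigma-s)$ for all $s<\sigma$ by Lemma~\ref{lem:Delta}(a). Otherwise $t\le\dimlocl\mu<\sigma$ holds $\lambda$-almost everywhere by Lemma~\ref{lem:apriori}. Given $\vep>0$, there is then $s\in[t,\sigma)$ such that $\{x\mid s\le\dimlocl\mu(x)\le s+\vep\}$ has positive $\lambda$-measure, and hence dimension at least $t$. By Lemma~\ref{lem:Delta}(d), $D(s)\ge t-\vep$. In both cases, $\sup_{0<s<\sigma}D(s)\ge t$.
\end{proof}

\section{Proof of Theorem \ref{thm:general}}\label{proofgeneral}

\begin{proof}[Proof of Theorem \ref{thm:general}]
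The upper bound is Lemma~\ref{lem:average} with $a_0=b_0=1$.

For the lower bound, write $q^l:=q^{1-1/l,1+1/l}$ and $W_l:=W_{(1-1/l)\ur}$, and let $\lambda\in\mathcal M(A)$ be $(q^l,W_l,t)$-admissible for all $l\ge3$. Choose positive integers $N_3<N_4<\cdots$ with $N_{l+1}\ge lN_l$ such that, for all $x$ outside a set of $\lambda$-measure at most $2^{-l}$, there is $n_l=n_l(x)\in[N_l,N_{l+1})$ with
\begin{equation}\label{lgood}
\lambda(B(x,2^{-m}))\le q^l_{n_l}(x)\,e^{-W_l(x,2^{-m})}\,2^{-mt}\quad\text{for all }m\ge n_l.
\end{equation}
For $\lambda$-almost every $x$, such an $n_l$ exists for all large $l$. Taking $m=n_l$ and using Lemma~\ref{lem:apriori}, we see that then $q^l_{n_l}(x)\ge2^{-dN_{l+1}}$ for all large $l$.

For $N_l\le n<N_{l+1}$ and $k\in I_n$, set
\[
R_k:=\bigl(1-\tfrac1{l-1}\bigr)r_k\quad\text{and}\quad S_k:=\bigl((1-\tfrac2l)r_k,(1+\tfrac1l)r_k\bigr).
\]
For the finitely many remaining indices, set $R_k:=r_k/2$. The sets $S_k$ with $k\in I_n$ form a target of level $n$, with $\gamma=1$. Let $\mathcal F_n$ consist of one menu containing only this target. The functions $q_n$ of Theorem~\ref{thm:tool} then satisfy $q_n\ge q_n^l$ for $N_l\le n<N_{l+1}$. Further, if $m<N_{j+2}$ and $R_k>2^{-m}$, then $R_k\le(1-\frac1j)r_k$. Hence
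\begin{equation}\label{Wcompare}
W_\uR(x,2^{-m})\le W_j(x,2^{-m})\quad\text{for }j\ge3\text{ and }m<N_{j+2}.
\end{equation}

Let $0<\vep<t$, let $x$ be $\lambda$-typical and let $l$ be large. We claim that
\[
\lambda(B(x,2^{-m}))\le q_{n_l}(x)\,e^{-W_\uR(x,2^{-m})}\,2^{-m(t-\vep)}\quad\text{for all }m\ge n_l.
\]
For $m<N_{l+2}$, this follows from \eqref{lgood} and \eqref{Wcompare}. Otherwise $N_{j+1}\le m<N_{j+2}$ for some $j>l$. Then \eqref{lgood} with $j$ in place of $l$, together with \eqref{Wcompare}, gives $\lambda(B(x,2^{-m}))\le e^{-W_\uR(x,2^{-m})}2^{-mt}$. Since $q_{n_l}(x)\ge2^{-dN_{l+1}}\ge2^{-\vep m}$, the claim follows.

Thus $\lambda$ is $(q,W_\uR,t-\vep)$-admissible. As $R_k/r_k\to1$, every point satisfying \eqref{steer} belongs to $X_\ur$. By Theorem~\ref{thm:tool}, $\dimh(A\cap X_\ur)\ge t-\vep$ almost surely.
\end{proof}

\section{Sharpness of Corollary \ref{cor:range}}\label{examples}

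Unlike Theorem~\ref{thm:known}(a), Corollary~\ref{cor:range} excludes the endpoint $\frac1\alpha=\dimhu\mu$. The first example shows that this is necessary. It also shows that the potential in Theorem~\ref{thm:main}(a) cannot be omitted, and that $D^+$ and $D$ may differ.

\begin{example}
Let $\mu$ be the Lebesgue measure on $[0,1]$ and let $\alpha=1$. For $0<x<1$, we have $p_n^1(x)=1$, and $V_1(x,\rho)-2\log\frac1\rho$ is bounded as $\rho\to0$. A $(p^1,cV_1,t)$-admissible measure is carried by $(0,1)$ and has lower local dimension at least $t+2c$ almost everywhere, so $t+2c\le1$. Conversely, $\mu$ itself is admissible if $t+2c<1$. Hence $D^+(1)=0$, $D(1)=1$ and, almost surely,
\[
\dimh Y_1=1\quad\text{and}\quad\dimh E^*_{1,c}=\max\{1-2c,0\}\ \text{ for all }c>0.
\]
The latter value is the classical dimension of the set covered only finitely often by random arcs of lengths $2c/k$, see \cite[Chapter 11]{Kah}.
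\end{example}

At the endpoint, even the larger set $Y_\alpha$ may be trivial.

\begin{example}
Let $0<s_1<s_2<\cdots$ converge to $s<1$. Let $\mu_j$ be the natural probability measure on a self-similar Cantor set $C_j\subset[4^{-j},2\cdot4^{-j}]$ of dimension $s_j$, and put $\mu:=\sum_j2^{-j}\mu_j$. Then $\dimlocl\mu=s_j$ everywhere on $C_j$, so $\dimhu\mu=s$ and $f_\mu(\frac1s)=s$. However, $Y_{1/s}\subset\{0\}$ almost surely by Lemma~\ref{lem:covered}.
\end{example}

Finally, the second condition in \eqref{regular} cannot be dropped, even for monotone sequences comparable to $k^{-\alpha}$.

\begin{example}
Let $\mu$ be the natural measure on the Cantor set generated by the maps $x\mapsto\frac x{10}$ and $x\mapsto\frac{x+9}{10}$. Let $\alpha>0$, and let $r_k$ be the largest number of the form $\frac12\cdot10^{-j}$, $j\in\mathbb Z$, not exceeding $k^{-\alpha}$. Every non-zero distance between points of $\spt\mu$ lies in one of the intervals $[\frac45\cdot10^{-i},10^{-i}]$. For $x\in\spt\mu$, the ratio $|x-\omega_k|/r_k$ therefore never lies in $(\frac15,\frac85)$. Consequently, $E^*_\ur=X_\ur=\emptyset$ for every $\omega\in\Omega$. This is the reason why Theorem~\ref{thm:general} involves the masses of annuli.
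\end{example}

\end{document}
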